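\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\begin{document}

\title{\large\bf Best constants in the maximum principle\\
for parabolic equations with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $Q$ be a domain in the cylinder $C_{RT}=B_R\times\,]0,T[\ \subset\mathbb R^{n+1}$, and let
$$
{\cal L}u:=\sigma D_tu-a_{ij}D_iD_ju+b_iD_iu+cu. \eqno(1.1)
$$
The coefficients are finite and measurable, the matrix $a=(a_{ij})$ is symmetric, and a.e.
$$
\sigma\ge0,\qquad a\ge0,\qquad c\ge0,\qquad \sigma+{\bf Sp}(a)+c>0. \eqno(1.2)
$$
We look for the best constant in the estimate of $\max u$ by a mixed norm of ${\cal L}u$.

Estimates of this kind go back to A.~D.~Aleksandrov \cite{Al}, \cite{Al1}, whose elliptic bounds are exact;
see \cite{P} for a recent discussion of their sharpness. The parabolic estimate in $L_{n+1}$ is due to
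N.~V.~Krylov \cite{Kr1}. Unbounded drifts were treated by A.~I.~Nazarov and N.~N.~Uraltseva \cite{NU},
K.~Tso \cite{Ts} and Krylov \cite{Kr2}, and mixed norms by Nazarov \cite{N}.

To state Nazarov's theorem, call a pair $(p,q)$ {\it admissible} if $\gamma:=1-\frac np-\frac1q\ge0$, and
{\it critical} if $\gamma=0$. For two admissible pairs put
$$
F=\frac{({\cal L}u)_+}{\varpi_{p_0,q_0}},\qquad h=\frac{|b|}{\varpi_{p_1,q_1}},\qquad\mbox{where}\quad
\varpi_{p,q}=\sigma^{\frac1q}(\det a)^{\frac1p}c^\gamma. \eqno(1.3)
$$
Let $\|h\|_{p_1,q_1}\le\eta$, and let $u\in W^{2,1}_{p_0,q_0}(Q)\cap{\cal C}(\overline Q)$ be non-positive on the
parabolic boundary. Under a form of (1.2) which depends on $(p_0,q_0)$, Theorems 3.1 and 4.1 of \cite{N} give
$$
u\le K\,\|F\|_{p_0,q_0} \eqno(1.4)
$$
with $K=M(n,R,p_1,\eta)^{n/p_0}$, the norms being taken over $\{u>0\}$. For $n<p_1<\infty$ the proof yields
$M=N(n)\big(2R+[2^nN(n)^{p_1}\eta^{p_1}]^{1/(p_1-n)}\big)$. Here $N(n)$ is not specified, and for large $\eta$
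the bound blows up as $p_1\downarrow n$. Krylov \cite{Kr3}, \cite[Ch.~1]{Kr5} obtained versions for
semimartingales with constants of the same form. If $K$ may depend on ellipticity bounds, the exponents can be
lowered \cite{Kr4}, \cite{DL}, \cite{CTW}; that is a different problem.

By the {\it best constant} $K(\eta)$ we mean the least $K$ for which (1.4) holds for all $Q\subset C_{RT}$, all
operators satisfying (1.2) with $\|h\|_{p_1,q_1}\le\eta$, and all $u$. Our results are the following.\medskip

{\bf 1}. Without drift, $K(0)=\gamma^\gamma(\lambda R^n/\omega_n)^{1/p}$, where $(p,q)=(p_0,q_0)$, $p<\infty$,
$\omega_n=|B_1|$, and
$$
\lambda=\begin{cases}
p^{-n}, & p\le n+1;\\
\binom pn(p-n)^{p-n}p^{-p}, & \gamma=0,\ p\ge n+1;\\
(n+1)^{-n}, & p=q;\\
\frac p{p-n}\,(n+1)^{-n-1}, & q=\infty,\ p\ge n+1.
\end{cases} \eqno(1.5)
$$
Here $\binom pn=p(p-1)\cdots(p-n+1)/n!$. For $p=\infty$ we have $K(0)=\gamma^\gamma$. This covers all critical
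pairs, which are the only meaningful ones when $c=0$, and all unmixed norms.

{\bf 2}. With drift, we find $K(\eta)$ for every $\eta$ when both pairs are critical and $p_0,p_1\ge n+1$. If the
pairs coincide and $p<\infty$, the answer is
$$
K(\eta)^{-p}=\sup_{\mu>0}\bigg[\frac{p^p}{(p-n)^{p-n}}\int\limits_{\mathbb R^n}
\frac{(1-R|\xi|)_+^{p-n}\,d\xi}{\big(1+(|\xi|/\mu)^{p'}\big)^{p-1}}-\mu^p\eta^p\bigg]. \eqno(1.6)
$$
This includes the classical case $F,h\in L_{n+1}$. For coinciding pairs with $p\le n+1$ or $p=q<\infty$ we obtain
a one-parameter family of exact inequalities between $\max u$, $F$ and $h$.

{\bf 3}. For arbitrary admissible pairs, $K(\eta)$ equals
$$
\Big(\frac{\rho^n}{n^n\omega_n}\Big)^{\frac1{p_0}},\qquad
\rho=\Big(R^{p_1-n}+\frac{(p_1-n)\,\eta^{p_1}}{n^{n+1}\omega_n}\Big)^{\frac1{p_1-n}},
$$
up to absolute factors in front of this expression and of $\eta$ (for $p_1=n$ and $p_1=\infty$ one takes the
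limit). An analogous statement holds for the composite drifts of \cite[Section 5]{N}.

{\bf 4}. For $p_0=\infty$ the drift needs no summability in time. It suffices that
$|b|/(\det a)^{1/n}$ belong to $L_n$ on almost every time section.\medskip

In all the upper bounds the norms are taken over the contact set only. The exact value of $K(\eta)$ remains open
in the cases not listed in {\bf 1} and {\bf 2}, except for $p_0=\infty$. For $\eta=0$ we determine it within a
factor of~2.

The proofs do not use the results of \cite{N}. We work with Aleksandrov's normal map in the parabolic form of
\cite{Kr1}, \cite{NU}, \cite{Ts}, and the drift is absorbed by a weight in the gradient variable, as in
\cite{Al} and \cite[Section 9.1]{GT}. The new step is a sharp change of variables in mixed norms.

Section 2 contains the facts about the contact set. Coinciding pairs are treated in Section 3, the case
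$p_0=\infty$ in Section 4, and different pairs and composite drifts in Section 5.\medskip

We use the notation of \cite{N}. The parabolic boundary $\partial'Q$ consists of those points of $\partial Q$ which
are lower endpoints of continuous curves $(x(t),t)$ lying otherwise in $Q$. For $p\ge q$ the norm
$\|\cdot\|_{p,q,(E)}$ on a set $E$ is the $L_q$-norm in $t$ of the $L_p$-norm in $x$. For $p\le q$ it is the
$L_p$-norm in $x$ of the $L_q$-norm in $t$. The space $W^{2,1}_{p,q}(Q)$ is defined by the finiteness of this norm
for $u$, $D_tu$, $Du$, $D^2u$. We set $0^0=\infty^0=1$, $\frac00=0$, $p'=\frac p{p-1}$, and
$$
J=\det(-D^2u),\qquad {\cal G}_{p,q}=(D_tu)^{\frac1q}J^{\frac1p}u^\gamma,\qquad
\varkappa_{p,q}=q^{-\frac1q}p^{-\frac np}\gamma^\gamma.
$$
Since $\frac1q+\frac np+\gamma=1$, we have $\frac13n^{-n/p}\le\varkappa_{p,q}\le n^{-n/p}$. Indices are omitted
when the pair is fixed.

\section{The contact set. Basic estimates}

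Let ${\cal W}(Q)$ be the class of $u\in{\cal C}(\overline Q)$ which have Sobolev derivatives $D_tu$, $Du$, $D^2u$
such that
$$
|D_tu|+|D^2u|\le v_0(x)+v_1(x,t)+v_2(t) \eqno(2.1)
$$
with some non-negative $v_0\in L_n(\mathbb R^n)$, $v_1\in L_{n+1}(\mathbb R^{n+1})$, $v_2\in L_1(\mathbb R)$.\medskip

{\bf Lemma 2.1}. {\it For every admissible pair, $W^{2,1}_{p,q}(Q)\cap{\cal C}(\overline Q)\subset{\cal W}(Q)$.}

\begin{proof}
Put $v=|D_tu|+|D^2u|$. If $p,q\ge n+1$, take $v_1=v$. Otherwise decrease the larger exponent until the pair is
critical. If $p<n+1$, take $v_0=\|v(x,\cdot)\|_q^{p/n}$ and $v_1=v\chi_{v>v_0}$. Then $v_1=0$ for $q=\infty$, and
$\int v_1^{n+1}dt\le v_0^{n+1-q}\|v(x,\cdot)\|_q^q=v_0^n$ for $q<\infty$. If $q<n+1$, take
$v_2=\|v(\cdot,t)\|_p^q$ and $v_1=v\chi_{v>v_2}$. In the same way $\int v_1^{n+1}dx\le v_2$.
\end{proof}

All upper bounds will be proved for $u\in{\cal W}(Q)$ with $u|_{\partial'Q}\le0$. By homogeneity we assume from now
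on that
$$
\max_{\overline Q}u=u(x^0,t^0)=1.
$$
We put $U(x)=\max_tu(x,t)$ and $Q^\delta=\{(x,t)\in\overline Q\,|\,u\ge\delta\}$. For every $\delta>0$ there is
$r>0$ such that
$$
B_r(x)\times\,]t-r,t[\ \subset Q\qquad\mbox{for all }(x,t)\in Q^\delta. \eqno(2.2)
$$
Indeed, a segment descending from a point of $Q$ can leave $Q$ only through $\partial'Q$. By uniform continuity
this does not happen for short segments starting where $u>\delta/2$. Points of $Q^\delta\setminus Q$ are limits of
such starting points. In particular, $|x^0|<R$.

We identify a {\it plane} $\ell(y)=w+\xi\cdot y$ with the point $(\xi,w)$. Let ${\cal P}=\{w>R|\xi|\}$ be the cone
of planes positive on $\overline B_R$, and let ${\cal D}$ be the open set of $\ell\in{\cal P}$ such that $\ell<u$
somewhere in $\overline Q$. A plane {\it touches} $u$ at $(x,t)$ if $u(x,t)=\ell(x)$ and $u(y,s)\le\ell(y)$ for all
$(y,s)\in\overline Q$ with $s\le t$. The {\it contact set} $\Gamma\subset\{u>0\}$ consists of the points of $Q$ at
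which some $\ell\in{\cal P}$ touches $u$.

By restricting $u$ to almost every line in countably many directions, we see that a.e.\ on $\Gamma$ the touching
plane is $\ell_{x,t}=(Du,\,u-x\cdot Du)$, and that $D_tu\ge0$, $D^2u\le0$. Let $\Gamma_+$ be the part of $\Gamma$
where $D_tu>0$ and $J>0$. Unless another set is indicated, mixed norms are taken over $\Gamma$.\medskip

{\bf Lemma 2.2}. {\it For almost every $t$ and almost every $x$, respectively, and for all Borel $\phi\ge0$,}
$$
\int\chi_\Gamma\,\phi(Du)\,J\,dx\le\int\limits_{\mathbb R^n}\phi(\xi)\,d\xi, \eqno(2.3)
$$
$$
\int\chi_\Gamma\,\phi(u)\,D_tu\,dt\le\int\limits_0^{U_+(x)}\phi(s)\,ds. \eqno(2.4)
$$
\begin{proof}
For a.e.\ $t$ the Sobolev map $Du(\cdot,t)$ is Lipschitz on each of countably many sets which exhaust its domain
up to a null set. So the area formula applies, see \cite{EG}. If a plane of slope $\xi$ touches $u$ at $(x,t)$,
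then $-x$ is a subgradient at $\xi$ of the convex function $\xi\mapsto\max_y(u(y,t)-\xi\cdot y)$. Hence almost
every $\xi$ has at most one such preimage, which gives (2.3).

For a.e.\ $x$ the function $u(x,\cdot)$ is locally absolutely continuous. It is non-decreasing on the section of
$\Gamma$, so it takes at most countably many values there more than once. This gives (2.4).
\end{proof}

{\bf Lemma 2.3}. {\it For every Borel function $\phi\ge0$ vanishing outside ${\cal D}$,}
$$
\int\limits_{\cal D}\phi\,d\xi dw\le\int\limits_{\Gamma_+}\phi(\ell_{x,t})\,D_tu\,J\,dxdt. \eqno(2.5)
$$
\begin{proof}
{\bf 1}. Let $E$ be the part of $\Gamma$ where $|Du|\le\Lambda$ and $|D_tu|+|D^2u|>3N$. Split $E$ according to
which of $v_0,v_1,v_2$ is the largest. Using (2.4) on the first part and (2.3) on the last one, we get
$$
\int\limits_ED_tu\,J\le3^n\!\!\int\limits_{v_0>N}\!\!v_0^n\,dx+3^{n+1}\!\!\int\limits_{v_1>N}\!\!v_1^{n+1}\,dxdt
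+3\omega_n\Lambda^n\!\!\int\limits_{v_2>N}\!\!v_2\,dt. \eqno(2.6)
$$
For $N=0$ this shows that the right-hand side of (2.5) defines a locally finite measure on ${\cal D}$. Thus we may
assume that $\phi$ is continuous and has compact support $S\subset{\cal D}$.\medskip

{\bf 2}. Choose $\delta>0$ such that every $\ell\in S$ satisfies $\ell\ge3\delta$ on $\overline B_R$ and
$\max(u-\ell)\ge\delta$. Let $u_\varepsilon(x,t)$ be a mollification of $u$ over
$B_\varepsilon(x)\times\,]t-2\varepsilon,t-\varepsilon[$. By (2.2), for small $\varepsilon$ it is smooth near
$Q^\delta$, and $|u_\varepsilon-u|<\delta$ on $Q^\delta$. Denote by $\Gamma_\varepsilon$ the set of points at which
the restriction of $u_\varepsilon$ to $Q^\delta$ is touched by a plane from $S$.

If $\ell\in S$ and $u_\varepsilon\ge\ell$ at a point of $Q^\delta$, then $u>2\delta$ there. By (2.2), a closed lower
half-neighborhood of this point lies in $Q^\delta$. Such points exist for every $\ell\in S$, and it follows that
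$\ell$ touches $u_\varepsilon$ at one with the least $t$. It also follows that on $\Gamma_\varepsilon$ we have
$D_tu_\varepsilon\ge0$, $D^2u_\varepsilon\le0$, and the touching plane is
$\ell^\varepsilon_{x,t}=(Du_\varepsilon,\,u_\varepsilon-x\cdot Du_\varepsilon)$. The Jacobian of this map has
modulus $D_tu_\varepsilon J_\varepsilon$, where $J_\varepsilon=\det(-D^2u_\varepsilon)$; cf.\ \cite{Ts}. Therefore
$$
\int\limits_{\cal D}\phi\le\int\limits_{\Gamma_\varepsilon}\phi(\ell^\varepsilon_{x,t})\,D_tu_\varepsilon J_\varepsilon.
$$

{\bf 3}. Inequality (2.6) holds for $u_\varepsilon$ and $\Gamma_\varepsilon$ with mollified $v_0,v_1,v_2$, and these
converge in their respective spaces. So the part of the last integral where
$|D_tu_\varepsilon|+|D^2u_\varepsilon|>3N$ tends to zero as $N\to\infty$, uniformly along a sequence
$\varepsilon\to0$. On the remaining part the integrands are bounded, and we apply Fatou's lemma for upper limits.

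The set $Q^\delta\setminus Q$ is null, because by (2.2) it meets every vertical line in a finite set. At almost
every point of $Q^\delta\cap Q$ the derivatives of $u_\varepsilon$ converge to those of $u$. If such a point lies
in infinitely many $\Gamma_\varepsilon$, then $\ell_{x,t}\in S$ touches $u$ there; note that $u<\delta<\ell_{x,t}$
outside $Q^\delta$. This proves (2.5).
\end{proof}

{\bf Lemma 2.4}. {\it Let $q\le p$, $q<\infty$, $X\ge0$ and $\|X\|_{p,q}<\infty$. Then there is a function
$\widehat X\ge0$ on $\mathbb R^n$ such that $\|\widehat X\|_p\le\|X\|_{p,q}$ and, for all Borel $\phi\ge0$,}
$$
\int\limits_{\Gamma_+}\phi(Du)\,X^qJ^{1-\frac qp}\,dxdt=\int\limits_{\mathbb R^n}\phi\,\widehat X^q\,d\xi.
$$
\begin{proof}
By (2.3) the left-hand side vanishes if $\phi=0$ a.e. By H\"older's inequality in $x$ and (2.3), it does not
exceed $\|X\|_{p,q}^q\|\phi\|_{(p/q)'}$. So it is given by a density whose norm in $L_{p/q}$ is at most
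$\|X\|^q_{p,q}$.
\end{proof}

{\bf Lemma 2.5}. {\it Put ${\cal L}_0u={\cal L}u-b_iD_iu$. For every admissible pair, a.e.\ on $\Gamma_+$,
$$
{\cal L}_0u>0,\qquad \varpi\,{\cal G}\le\varkappa\,{\cal L}_0u. \eqno(2.7)
$$
At any point where $u>0$, $D_tu>0$ and $D^2u<0$, the coefficients
$$
\sigma=\frac1{qD_tu},\qquad a=\frac1p\,(-D^2u)^{-1},\qquad c=\frac\gamma u \eqno(2.8)
$$
give ${\cal L}_0u=1$ and $\varpi=\varkappa/{\cal G}$.}

\begin{proof}
Positivity follows from (1.2). Next, ${\cal L}_0u\ge\sigma D_tu+n(J\det a)^{1/n}+cu$, and we apply the inequality of
means with weights $\frac1q,\frac np,\gamma$. The last assertion is checked by substitution.
\end{proof}

\section{Coinciding pairs. Exact estimates}

In this Section $(p_0,q_0)=(p_1,q_1)=(p,q)$ and $p<\infty$. We put $k=p/q$ and $l=\gamma p$, so that $p=n+k+l$.
For $\mu>0$ let
$$
\theta(\xi)=\big(1+(|\xi|/\mu)^{p'}\big)^{-1},\qquad g=\theta^{\,p-1},\qquad V(s)=\int\limits_{R|\xi|<s}g\,d\xi.
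$$
For $p=1$ this means $\theta=\chi_{|\xi|<\mu}$ and $g=\min\{1,\mu/|\xi|\}$. By H\"older's inequality,
$$
g(\xi)\,(X+|\xi|Y)^p\le X^p+\mu^pY^p\qquad(X,Y\ge0). \eqno(3.1)
$$
If $Y=0$ (no drift), we also allow $\mu=\infty$; then $\theta=g=1$ and $\mu Y=0$.

Let ${\cal Z}$ be the set of non-decreasing functions $z\ge0$ on $]0,1[$ with $\int_0^1z\le R$. We define
$\Phi(\mu)$ in three cases:
$$
\begin{array}{lll}
{\rm(A)} & q\le p: &
\displaystyle\Phi(\mu)=\inf_{z\in{\cal Z}}\int_{\mathbb R^n}g(\xi)
\Big(\int_0^1s^{\gamma q}\,(1-z(s)|\xi|)_+\,ds\Big)^kd\xi;\\[12pt]
{\rm(B)} & p\le n+1: & \Phi(\mu)=\|s^lV(s)\|_{L_{q/p}(0,1)};\\[6pt]
{\rm(C)} & q=\infty,\ p>n+1: &
\displaystyle\Phi(\infty)=\inf_{z\in{\cal Z}}\ \omega_n\int_0^1l\,s^{l-1}z(s)^{-n}\,ds.
\end{array}
$$
In case (C) only $\mu=\infty$ is considered. In case (A) with $\gamma=0$, Jensen's inequality shows that the
infimum is attained at $z\equiv R$, so that
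$$
\Phi(\mu)=\int\limits_{\mathbb R^n}g(\xi)\,(1-R|\xi|)_+^{p-n}\,d\xi. \eqno(3.2)
$$
We set ${\cal N}_\mu(X,Y)=\|X\|_{p,q}^p+\mu^p\|Y\|_{p,q}^p$ in cases (A) and (C), and
${\cal N}_\mu(X,Y)=\|(X^p+\mu^pY^p)^{1/p}\|_{p,q}^p$ in case (B). In case (B) we have $p\le q$, so the second
expression does not exceed the first.\medskip

{\bf Pivotal Lemma}. {\it Let $X,Y\ge0$ and ${\cal G}\le X+|Du|\,Y$ a.e.\ on $\Gamma_+$. Then in each of the cases
{\rm(A)--(C)}}
$$
\Phi(\mu)\le{\cal N}_\mu(X,Y). \eqno(3.3)
$$
\begin{proof}
We may assume that the right-hand side is finite.\medskip

{\bf Step 1}. We first bound from below the height at which a plane can touch $u$. Let ${\cal H}$ be the convex
hull of $\overline B_R\times\{0\}$ and of all points $(x,u(x,t))$ with $u(x,t)\ge0$. It is compact. For
$0\le s\le1$ put
$$
P(\xi,s)=\max\{s-\xi\cdot x\ |\ (x,s)\in{\cal H}\},\qquad Z(\xi,s)=1-\partial_sP(\xi,s),
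$$
with the right derivative. The function $P$ is concave and continuous in $s$, $P(\xi,0)=R|\xi|$, and
$P\le s+R|\xi|$. Hence $Z$ is non-negative and non-decreasing in $s$. It is positively homogeneous of degree one
in $\xi$, and $P(\xi,1)\ge1-\xi\cdot x^0$ gives $\int_0^1Z\,ds\le R|\xi|+\xi\cdot x^0$. Therefore the mean value
$z(s)$ of $Z(\cdot,s)$ over the unit sphere belongs to ${\cal Z}$.

We have ${\cal D}=\{R|\xi|<w<w_0(\xi)\}$, where $w_0=\max_sP$. For $\ell=(\xi,w)\in{\cal D}$ let $\varsigma(\ell)$
be the least $s$ with $P(\xi,s)=w$. If $\ell$ touches $u$ at $(x,t)$, then $w=u-\xi\cdot x\le P(\xi,u)$, so
$$
\varsigma(\ell)\le u(x,t). \eqno(3.4)
$$

{\bf Step 2}. Case (A). The substitution $w=P(\xi,s)$ gives
$$
d(\xi):=\int\limits_{R|\xi|}^{w_0(\xi)}\varsigma^{\gamma q}\,dw=\int\limits_0^1s^{\gamma q}\,(1-Z(\xi,s))_+\,ds.
$$
By (2.5) and (3.4), for every ball $B\subset\mathbb R^n$,
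$$
\int\limits_Bd\,d\xi\le\int\limits_{\Gamma_+}\chi_B(Du)\,u^{\gamma q}D_tu\,J
=\int\limits_{\Gamma_+}\chi_B(Du)\,{\cal G}^qJ^{1-\frac qp}.
$$
Minkowski's inequality and Lemma 2.4 yield
$$
\Big(\int_Bd\Big)^{\frac1q}\le\Big(\int_B\widehat X^q\Big)^{\frac1q}+\Big(\int_B|\xi|^q\widehat Y^q\Big)^{\frac1q}.
$$
Shrinking $B$ to a Lebesgue point, we get $d^{1/q}\le\widehat X+|\xi|\widehat Y$ a.e. Now (3.1) implies
$\int g\,d^k\le{\cal N}_\mu(X,Y)$. Since $k\ge1$, the quantity $d(\xi)^k$ is a convex functional of
$Z(\xi,\cdot)$. By Jensen's inequality on the spheres $|\xi|={\rm const}$, the integral $\int g\,d^k$ does not
increase when $Z(\xi,s)$ is replaced by $z(s)|\xi|$. This proves (3.3).\medskip

{\bf Step 3}. Case (B). Here we compare a plane with $U$ multiplicatively. For $\ell\in{\cal P}$ put
$\tau(\ell)=\inf\{\ell(x)/U(x)\,|\,U(x)>0\}$. Then $\tau$ is positive and homogeneous of degree one,
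${\cal D}=\{\tau<1\}$, and
$$
\tau(\ell)\le\ell(x^0),\qquad \tau(\ell_{x,t})\le u(x,t)/U(x). \eqno(3.5)
$$
Let $\vartheta\ge0$ be bounded and non-decreasing on $[0,1]$, and put $\Theta(s)=s^l\vartheta(s)$.\medskip

{\bf 3a}. Write $(\xi,w)=r(\zeta,1)$ with $|\zeta|<1/R$, so that $d\xi dw=r^ndr\,d\zeta$. With
$\tau=\tau(\zeta,1)$, the contribution of one ray to $\int_{\cal D}g\,\Theta(\tau)$ is
$$
\int\limits_0^{1/\tau}\Theta(r\tau)\,g(r\zeta)\,r^n\,dr
=\int\limits_0^1\Theta(s)\,\big[r^{n+1}g(r\zeta)\big]_{r=s/\tau}\,\frac{ds}s.
$$
The function $r^pg(r\zeta)$ is non-decreasing. Since $p\le n+1$, so is $r^{n+1}g(r\zeta)$. Hence this contribution
does not increase when $\tau(\ell)$ is replaced by the larger function $\ell(x^0)$, and
$$
\int\limits_{\cal D}g\,\Theta(\tau)\,d\xi dw\ge\int\limits_0^1\Theta(s)\int\limits_{R|\xi|+\xi\cdot x^0<s}g\,d\xi\,ds.
$$
The inner integral equals $\int_{|e|=1}\psi(R+e\cdot x^0)\,de$, where
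$\psi(\rho)=\int_0^{s/\rho}g(re)r^{n-1}dr$ does not depend on $e$. The derivative
$\psi'(\rho)=-s^{-1}[r^{n+1}g(re)]_{r=s/\rho}$ is non-decreasing. So $\psi$ is convex, and the inner integral is
at least $V(s)$.\medskip

{\bf 3b}. Put $H=(X^p+\mu^pY^p)^{1/p}$. By (3.1), $g(Du)(D_tu)^kJu^l\le H^p$ on $\Gamma_+$. Together with
{\bf 3a}, (2.5) and (3.5), this gives
$$
\int\limits_0^1\vartheta\,s^lV\,ds\le\int\limits_{\Gamma_+}g(Du)\,\Theta\Big(\frac uU\Big)D_tu\,J
\le\int\limits_{\Gamma_+}H^p\,U^{-l}\,\vartheta\Big(\frac uU\Big)(D_tu)^{1-k}.
$$
By H\"older's inequality in $t$ and (2.4), the last integral does not exceed
$$
\|\vartheta\|_{(q/p)'}\int\|H(x,\cdot)\chi_\Gamma\|_q^p\;U(x)^{1-k-l}\,dx.
$$
Here $U\le1$ and $1-k-l=n+1-p\ge0$. Thus $\int_0^1\vartheta s^lV\le\|\vartheta\|_{(q/p)'}\|H\|_{p,q}^p$. For
$q<\infty$ take $\vartheta=(s^lV)^{q/p-1}$. For $q=\infty$ take $\vartheta=\chi_{s>1-\varepsilon}$ and let
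$\varepsilon\to0$. In both cases we obtain (3.3).\medskip

{\bf Step 4}. Case (C). Now $l=p-n>1$ and $u^lJ\le X^p$. Put
$w_\varepsilon(\xi)=\max_s(P(\xi,s)-\varepsilon s)$. A plane with $w>w_\varepsilon(\xi)$ can touch $u$ only where
$u>(1-\varepsilon)U$. So (2.5), (3.4) and (2.4) give
$$
\int d\xi\int\limits_{w_\varepsilon}^{w_0}\varsigma^{l-1}dw\le
\int\limits_{\Gamma_+}\chi_{u>(1-\varepsilon)U}\,X^p\,\frac{D_tu}u\le\|X\|_{p,\infty}^p\log\frac1{1-\varepsilon}.
$$
Let $s_*(\xi)$ be the least maximum point of $P(\xi,\cdot)$, and let $s<s_*(\xi)$. For small $\varepsilon$ the
maximum defining $w_\varepsilon$ is attained in $[s,1]$, and $P(\xi,s)<w_\varepsilon\le w_0-\varepsilon s$. The
inner integral is then at least $\varepsilon s^l$. Dividing by $\varepsilon$ and using Fatou's lemma, we get
$$
\|X\|_{p,\infty}^p\ge\int s_*^l\,d\xi=\int\limits_0^1l\,s^{l-1}\,\big|\{\xi\,|\,Z(\xi,s)<1\}\big|\,ds.
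$$
The last measure is $\omega_n$ times the mean of $Z(\cdot,s)^{-n}$ over the unit sphere. By Jensen's inequality it
is at least $\omega_nz(s)^{-n}$.
\end{proof}

Next we construct three families of functions in $C_{R1}$. The choice $T=1$ is no restriction: the norms of $F$ and
$h$ do not change if $t$ and $\sigma$ are multiplied by the same constant.\medskip

{\bf Lemma 3.1}. {\it Let $z\in{\cal Z}$ and $\inf z=1/\Lambda>0$. For small $\varepsilon>0$ there exist functions
$u_1,u_2,u_3\in W^{2,1}_\infty(C_{R1})$, concave in $x$, non-decreasing in $t$ and non-positive on
$\partial'C_{R1}$, such that $u_i\le t$, $\max u_i\to1$ as $\varepsilon\to0$, and the following holds a.e.

{\rm(i)} $|Du_1|\le\Lambda$ and $D_tu_1=(1-z(t)|Du_1|)_+$.

{\rm(ii)} $u_2=t-1+u_1(x,1)$ and $u_2\le s^*(Du_2)$, where $s^*(\xi)=|\{s\,|\,z(s)|\xi|\le1\}|$.

{\rm(iii)} $g(Du_3)\det(-D^2u_3)=V(t)\,\chi_{|x|<\varepsilon}/(\omega_n\varepsilon^n)$.}

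\begin{proof}
Put $r(s)=R-\int_0^sz\ge0$ and
$$
w(\xi,t)=\max_{0\le s\le t}\big(s+r(s)|\xi|\big)=R|\xi|+\int\limits_0^t(1-z(s)|\xi|)_+\,ds,
$$
$$
u_1(x,t)=\min_{|\xi|\le\Lambda}\Big[w(\xi,t)+\xi\cdot x+\frac\varepsilon2\big(|\xi|^2-\Lambda^2\big)\Big].
$$
The bracket is strongly convex in $\xi$. So the minimum point is unique, is Lipschitz in $x$ with constant
$1/\varepsilon$, and equals $Du_1$. Also $D_tu_1=D_tw(Du_1,t)$ a.e., which is (i). The choice $\xi=0$ gives
$u_1\le t$. For $|x|=R$ the choice $\xi=-\Lambda x/R$ gives $u_1\le0$. Finally,
$u_1(0,1)\ge1-\varepsilon\Lambda^2/2$.

For $t=1$ and $\xi=Du_1$ we have $w=s^*+r(s^*)|\xi|$, where $s^*=s^*(\xi)$. At the minimum point the left radial
derivative of the bracket is non-positive, that is, $r(s^*)|\xi|+\xi\cdot x+\varepsilon|\xi|^2\le0$. Hence
$u_1(x,1)\le s^*$, which gives (ii).

Define $y(r,t)\ge0$ by $V(y)=V(t)\min\{1,r/\varepsilon\}^n$, and put $u_3=R^{-1}\int_{|x|}^Ry(r,t)\,dr$.
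Differentiation in $r$ gives (iii). The second derivatives in $x$ are bounded, since $g$ lies between positive
constants for $|\xi|\le1/R$. For a unit vector $e$,
$$
\frac{V(s)}{V'(s)}=s\int\limits_0^1\frac{g(\rho se/R)}{g(se/R)}\,\rho^{n-1}d\rho,
$$
and the integrand is non-decreasing in $s$. Since $y\le t$, we get
$0\le D_ty=\frac{V(y)}{V'(y)}\cdot\frac{V'(t)}{V(t)}\le1$. Thus $0\le D_tu_3\le1$, $u_3\le t$, and
$u_3(0,1)\ge1-\varepsilon/R$.
\end{proof}

{\bf Remark 3.1}. By concavity, (2.3) holds for these functions without the factor $\chi_\Gamma$. For $u=u_i$ it
is enough to define ${\cal L}$ on the set $E_u=\{u>0,\ D_tu>0,\ J>0\}$. Outside $E_u$ we take a single non-zero
coefficient: $c=1$ if $u\le0$; otherwise $\sigma=1$ if $D_tu=0$; otherwise $a$ is the orthogonal projection onto
$\ker D^2u$. Then (1.2) holds and $F=h=0$ outside $E_u$. In all the examples the norms will be estimated over the
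whole cylinder. So our lower bounds for $K$ apply whether the norms are taken over $\Gamma$, $\{u>0\}$ or
$Q$.\medskip

{\bf Theorem 3.1}. {\it Assume (1.2) and one of the cases {\rm(A)--(C)}. Let $\|h\|_{p,q}\le\eta<\infty$, with
$\eta=0$ in case {\rm(C)}.

{\bf 1}. If $u\in{\cal W}(Q)$, $u|_{\partial'Q}\le0$ and $\max u=1$, then for every $\mu$
$$
\varkappa^{-p}\,\Phi(\mu)\le{\cal N}_\mu(F,h). \eqno(3.6)
$$
Consequently,
$$
K(\eta)^{-p}\ge\sup_\mu\big[\varkappa^{-p}\,\Phi(\mu)-\mu^p\eta^p\big]>0. \eqno(3.7)
$$

{\bf 2}. In cases {\rm(B)} and {\rm(C)}, and in case {\rm(A)} with $\gamma=0$ or $p=q$, the left-hand side of (3.6)
cannot be increased for any $\mu$.

{\bf 3}. If $\gamma=0$ and $p\ge n+1$, then (1.6) holds for every $\eta$.}

\begin{proof}
{\bf 1}. We may assume that $F$ is finite a.e.\ on $\Gamma$. On $\Gamma_+$ we have
$0<{\cal L}_0u\le\varpi\,(F+|Du|h)$. Hence $\varpi>0$ there, and (2.7) gives ${\cal G}\le\varkappa(F+|Du|h)$. The
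Pivotal Lemma yields (3.6).

As $\mu\downarrow0$, the function $\mu^{-p}g$ increases to $|\xi|^{-p}$, which is not summable near the origin. In
case (A) the inner integral in the definition of $\Phi$ is at least $(\gamma q+1)^{-1}-R|\xi|$, and in case (B)
$\Phi(\mu)\ge{\rm const}\cdot V(\frac12)$. So $\mu^{-p}\Phi(\mu)\to\infty$, and the supremum in (3.7) is positive.
In case (C), $\Phi(\infty)>0$ by H\"older's inequality.\medskip

{\bf 2}. For a function $u$ from Lemma 3.1 take on $E_u$ the coefficients (2.8) and
$b=-(1-\theta(Du))\,Du/|Du|^2$. Then ${\cal L}u=\theta(Du)$, and
$$
\varkappa^pF^p=\theta g\,{\cal G}^p,\qquad \varkappa^p\mu^ph^p=(1-\theta)g\,{\cal G}^p, \eqno(3.8)
$$
where $\theta$ and $g$ are evaluated at $Du$. Since $\max u\to1$, it suffices to bound
$\varkappa^p{\cal N}_\mu(F,h)$ by numbers arbitrarily close to $\Phi(\mu)$.

In case (B) take $u_3$. Then $g\,{\cal G}^p\le t^lV(t)\chi_{|x|<\varepsilon}/(\omega_n\varepsilon^n)$, so
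$\varkappa^p{\cal N}_\mu\le\Phi(\mu)$.

In case (A) with $\gamma=0$ take $u_1$ with $z\equiv R$. By (3.8) and (2.3),
$$
\varkappa^p\|F\|_{p,q}^p\le\int\theta g\,(1-R|\xi|)_+^k\,d\xi,\qquad
\varkappa^p\mu^p\|h\|_{p,q}^p\le\int(1-\theta)g\,(1-R|\xi|)_+^k\,d\xi=:I(\mu). \eqno(3.9)
$$
By (3.2), the two integrals add up to $\Phi(\mu)$.

In case (A) with $p=q$ take $u_1$, and in case (C) take $u_2$. By (2.3), together with (i) and $u_1\le t$ or with
(ii), $\varkappa^p{\cal N}_\mu$ does not exceed the value at $z$ of the functional which defines $\Phi$. Both
functionals are convex and finite at $z\equiv R$. So their infima can be approached by functions
$(1-\delta)z+\delta R$, which are bounded away from zero.\medskip

{\bf 3}. Here $\varkappa^{-p}=p^p(p-n)^{n-p}$, so (1.6) means equality in (3.7). For $\eta=0$ this follows from
part {\bf 2}. Let $\eta>0$. The function $\mu^{-p}I(\mu)$ is continuous, tends to $0$ as $\mu\to\infty$, and tends
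to $\int|\xi|^{-p}(1-R|\xi|)_+^k\,d\xi=\infty$ as $\mu\to0$. Choose $\mu$ with $I(\mu)=(\varkappa\mu\eta)^p$. Then
(3.9) gives $\|h\|_{p,q}\le\eta$ and $\|F\|_{p,q}^p\le\varkappa^{-p}\Phi(\mu)-\mu^p\eta^p$.
\end{proof}

{\bf Corollary 3.1}. {\it In the cases listed in (1.5), $K(0)=\gamma^\gamma(\lambda R^n/\omega_n)^{1/p}$. For any
other admissible pair with $p<\infty$, let $\overline K$ be this constant for the critical pair
$(\bar p,\bar q)=(1-\gamma)(p,q)$. Then}
$$
\tfrac12\,\overline K^{\,1-\gamma}\le K(0)\le\overline K^{\,1-\gamma}.
$$
\begin{proof}
In the listed cases Theorem 3.1 gives $K(0)^p=\varkappa^p/\Phi(\infty)$. The number $R^n\Phi(\infty)/\omega_n$ equals
$q^{-k}$ in case (B), and $\binom pn^{-1}$ in case (3.2). In the other two cases we use
$\int(1-z|\xi|)_+d\xi=\omega_nz^{-n}/(n+1)$ and
$$
\min_{z\in{\cal Z}}\int\limits_0^1s^{p-n-1}z^{-n}\,ds=R^{-n}\Big(\frac{n+1}p\Big)^{n+1}.
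$$
The latter is H\"older's inequality, with equality for $z$ proportional to $s^{(p-n-1)/(n+1)}$. Substitution gives
(1.5).

For the remaining pairs put $\beta=\gamma^\gamma(1-\gamma)^{1-\gamma}\in[\frac12,1]$, and mark by a bar the
quantities related to $(\bar p,\bar q)$. Then $\varkappa=\beta\,\bar\varkappa^{1-\gamma}$ and
${\cal G}=\overline{\cal G}^{\,1-\gamma}u^\gamma$. The contact set of $(u-\gamma)/(1-\gamma)$ lies in
$\Gamma\cap\{u>\gamma\}$. By the Pivotal Lemma for this function, the $(\bar p,\bar q)$-norm of $\overline{\cal G}$
over this set is at least $(1-\gamma)\bar\varkappa/\overline K$. Therefore
$\varkappa\|F\|_{p,q}\ge\|{\cal G}\|_{p,q,(\Gamma_+)}\ge\varkappa\,\overline K^{\,\gamma-1}$.

Conversely, take the extremal family for $(\bar p,\bar q)$ and the coefficients (2.8) for $(p,q)$. Since $u\le1$,
we get $\|F\|_{p,q}\le\varkappa^{-1}(\bar\varkappa/\overline K)^{1-\gamma}\le2\overline K^{\,\gamma-1}$.
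\end{proof}

{\bf Remark 3.2}. For $p=n$ we recover Aleksandrov's constant $R/(n\omega_n^{1/n})$. Along the critical line the
extremal family changes at $p=n+1$. For smaller $p$ it tends to the growing cone $t(1-|x|/R)$, and for larger $p$
to the truncated cone $\min\{t,1-|x|/R\}$.

\section{The case $p_0=\infty$}

{\bf Theorem 4.1}. {\it Let $(p_0,q_0)=(\infty,q)$, $1\le q\le\infty$, so that $\gamma=1-\frac1q$. Assume (1.2) and
$$
|b|\le\beta(x,t)(\det a)^{\frac1n}+A(t)(\sigma+c), \eqno(4.1)
$$
where $\beta,A\ge0$, and for almost every $t$ we have $\beta(\cdot,t)\in L_n$ and $A(t)<\infty$. Then every
$u\in W^{2,1}_{\infty,1}(Q)\cap{\cal C}(\overline Q)$ with $u|_{\partial'Q}\le0$ satisfies
$$
u\le\gamma^\gamma\,\|F\|_{\infty,q}.
$$
The constant is the best possible, even for $b=0$.}

\begin{proof}
Let $\max u=1$ and $|D_tu|\le v(t)$ with $v\in L_1$. Fix $\delta\in\,]0,1[$. For small $\varepsilon$ consider the
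probability density
$$
\pi(\xi)=c_\varepsilon|\xi|^{-n}\chi_{\varepsilon^2<|\xi|<\varepsilon},\qquad
c_\varepsilon=\frac1{n\omega_n\log(1/\varepsilon)}.
$$
The planes with $|\xi|<\varepsilon$ and $\delta<\ell(x^0)<1$ belong to ${\cal D}$. Let $E$ be the part of $\Gamma_+$
where they touch $u$. On $E$ we have $u\ge\ell_{x,t}(x^0)-2R\varepsilon>\delta-2R\varepsilon$. By (2.3), for a.e.\
$t$ the measure $d\nu_t=\chi_E\,\pi(Du)J\,dx$ has mass at most one.

Fix such a $t$. The set where $J<(2\beta|Du|)^n$ has $\nu_t$-measure at most
$2^nc_\varepsilon\|\beta(\cdot,t)\|_n^n$, which tends to zero with $\varepsilon$. At the other points of $E$ we have
$\beta(\det a)^{1/n}|Du|\le-\frac12a_{ij}D_iD_ju$, and (4.1) gives
$$
\sigma(D_tu-A\varepsilon)+c(u-A\varepsilon)-\tfrac12a_{ij}D_iD_ju\le{\cal L}u.
$$
For small $\varepsilon$ we have $u>A\varepsilon$. If also $D_tu>A\varepsilon$, then the left-hand side is positive by
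(1.2). So, as in Lemma 2.5, at these points
$$
\mbox{either}\quad D_tu\le A\varepsilon,\qquad\mbox{or}\quad
(D_tu-A\varepsilon)^{\frac1q}(u-A\varepsilon)^\gamma\le\varkappa F, \eqno(4.2)
$$
where $\varkappa=q^{-1/q}\gamma^\gamma$.

Let $q<\infty$. By (2.5),
$$
\int\limits_\delta^1(s-2R\varepsilon)^{q-1}ds\le\int\limits_0^Tdt\int u^{q-1}D_tu\,d\nu_t.
$$
The inner integral does not exceed $v(t)$. By (4.2), its upper limit as $\varepsilon\to0$ is at most
$\varkappa^q\|F(\cdot,t)\chi_\Gamma\|_\infty^q$. Fatou's lemma gives
$(1-\delta^q)/q\le\varkappa^q\|F\|_{\infty,q}^q$, and we let $\delta\to0$.

Let $q=\infty$, and suppose that $\|F\|_{\infty,\infty}<\delta<1$. For small $\varepsilon$ the second alternative
in (4.2) is impossible. Hence $\int dt\int D_tu\,d\nu_t\to0$. But by (2.5) this integral is at least $1-\delta$, a
contradiction.

Finally, the function $u_2$ with the coefficients (2.8) and $b=0$ has $F\le t^\gamma/\varkappa$, so that
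$\|F\|_{\infty,q}\le\gamma^{-\gamma}$.
\end{proof}

{\bf Remark 4.1}. Condition (4.1) holds as soon as $h(\cdot,t)\in L_{p_1}$ for a.e.\ $t$. Indeed, Young's inequality
gives $|b|\le h^{p_1/n}(\det a)^{1/n}+\sigma+c$ for $p_1<\infty$, and $|b|\le h(\sigma+c)$ for $p_1=\infty$. Thus for
$p_0=\infty$ the summability of $h$ in time, required in \cite{N}, can be omitted. The exponent $n$ in the condition
on $\beta$ cannot be lowered: by \cite[Remark 4.1]{N}, the maximum principle fails for
$D_t-\Delta+(n+1)|x|^{-2}x_iD_i+1$.

\section{Different pairs and composite coefficients}

Let $b=\sum_{j=1}^mb^{(j)}$, and let the pairs $(p_j,q_j)$, $j=0,\dots,m$, be admissible, with $p_1\ge\dots\ge p_m$.
Now $K(\eta)$, $\eta=(\eta_1,\dots,\eta_m)$, is the best constant in (1.4) under the conditions (1.2) and
$$
\|h_j\|_{p_j,q_j}\le\eta_j,\qquad h_j=|b^{(j)}|/\varpi_{p_j,q_j},\qquad j=1,\dots,m.
$$
Put $\rho_0=R$ and define successively
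$$
\rho_j=\Big(\rho_{j-1}^{\,p_j-n}+\frac{(p_j-n)\,\eta_j^{p_j}}{n^{n+1}\omega_n}\Big)^{\frac1{p_j-n}}. \eqno(5.1)
$$
This means $\rho_j=\rho_{j-1}\exp\big(\eta_j^n/(n^{n+1}\omega_n)\big)$ for $p_j=n$, and
$\rho_j=\max\{\rho_{j-1},\eta_j\}$ for $p_j=\infty$. For finite $p_j$, formula (5.1) says that
$$
\int\limits_{A_j}|\xi|^{-p_j}d\xi=n^{-n}\eta_j^{p_j},\qquad A_j=\{1/\rho_j<|\xi|\le1/\rho_{j-1}\}. \eqno(5.2)
$$
We set $M(\eta)=\big(\rho_m^n/(n^n\omega_n)\big)^{1/p_0}$.\medskip

{\bf Theorem 5.1}. {\it With $N=64(m+1)^2$,}
$$
\tfrac13\,M(\eta/3)\le K(\eta)\le N\,M(N\eta).
$$
\begin{proof}
{\bf 1}. Let $\max u=1$ and $\|F\|_{p_0,q_0}<\infty$. Put $B=B_{1/(8R)}$. The planes with $\xi\in B$ and
$\frac12<\ell(x^0)<1$ exceed $\frac14$ on $\overline B_R$ and belong to ${\cal D}$. Consider the part of $\Gamma_+$
where they touch $u$. There $u>\frac14$ and
$$
0<{\cal L}_0u\le({\cal L}u)_++\sum_{j=1}^m|b^{(j)}|\,|Du|.
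$$
Split this part into sets $E_0,\dots,E_m$ according to which term on the right is the largest. By (2.7), on $E_j$
$$
(D_tu)^{\frac1{q_j}}J^{\frac1{p_j}}\le4(m+1)\,n^{-\frac n{p_j}}\,G_j,\qquad
G_0=F,\quad G_j=|Du|\,h_j\ \ (j\ge1). \eqno(5.3)
$$
By (2.3) and (2.6), the image of the measure $\chi_{E_j}D_tu\,J\,dxdt$ under $Du$ has a density $\nu_j$. By (2.5),
$\sum_j\nu_j\ge\frac12$ a.e.\ in $B$. So the sets $S_j=\{\xi\in B\,|\,\nu_j\ge\frac1{2m+2}\}$ cover $B$ up to a null
set.\medskip

{\bf 2}. Fix $j$ and write $(p,q)=(p_j,q_j)$. Let $\psi=1$ if $j=0$, and $\psi=|\xi|^{-1}$ otherwise. Put
$X=\chi_{E_j}\psi(Du)(D_tu)^{1/q}J^{1/p}$. We claim that
$$
\|\psi\|_{p,(S_j)}\le(2m+2)\,\|X\|_{p,q}.
$$
If $q\le p$ and $q<\infty$, this follows from Lemma 2.4, since $\widehat X=\psi\nu_j^{1/q}$. If $p<q$, then
H\"older's inequality in $t$ and (2.4) give $\int\psi^p\nu_j=\int X^p(D_tu)^{1-p/q}\le\|X\|_{p,q}^p$. If
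$p=q=\infty$, then $\psi\le\|X\|_{p,q}$ a.e.\ on $\{\nu_j>0\}$. The claim is proved. With $N_1=8(m+1)^2$, we obtain
from (5.3)
$$
\|1\|_{p_0,(S_0)}\le N_1n^{-\frac n{p_0}}\|F\|_{p_0,q_0},\qquad
\big\||\xi|^{-1}\big\|_{p_j,(S_j)}\le N_1n^{-\frac n{p_j}}\eta_j\quad(j\ge1). \eqno(5.4)
$$

{\bf 3}. In this part $\rho_j$ and $A_j$ are defined with $8R$ and $N_1\eta$ in place of $R$ and $\eta$. We show that
$|S_0|\ge\omega_n\rho_m^{-n}$. Let $p_1,\dots,p_i$ be all the infinite exponents of the drift ($i\ge0$). By (5.4),
the sets $S_1,\dots,S_i$ meet the ball $B'=B_{1/\rho_i}$ in null sets. If $i=m$, we are done.

Otherwise choose $c_j>0$, $i<j\le m$, such that $c_j\rho_j^{p_j}=c_{j+1}\rho_j^{p_{j+1}}$ for $i<j<m$, and put
$\varphi(\xi)=\min_{j>i}c_j|\xi|^{-p_j}$. Since $p_j$ does not increase and $\rho_j$ does not decrease, we have
$\varphi=c_j|\xi|^{-p_j}$ on $A_j$. Let $S=B'\cap\bigcup_{j>i}S_j$ and $A=\bigcup_{j>i}A_j$. By (5.4) and (5.2),
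$$
\int\limits_S\varphi\le\sum_{j>i}c_j\int\limits_{S_j}|\xi|^{-p_j}\le\sum_{j>i}c_j\int\limits_{A_j}|\xi|^{-p_j}
=\int\limits_A\varphi.
$$
The function $\varphi$ is positive and decreasing in $|\xi|$, and $A$ is the outer annulus of $B'$. Hence
$|S|\le|A|$, and $|S_0|\ge|B'|-|A|=\omega_n\rho_m^{-n}$.

Now (5.4) gives $1\le N_1\big(\rho_m^n/(n^n\omega_n)\big)^{1/p_0}\|F\|_{p_0,q_0}$. By induction in (5.1), replacing
$R$ by $8R$ multiplies $\rho_m$ by at most $8$. Since $n\le p_0$, the upper bound follows.\medskip

{\bf 4}. For the lower bound define $\rho_j$ and $A_j$ with $R$ and $\eta/3$, and put $A_0=\{|\xi|\le1/\rho_m\}$.
Take $u=u_2$ with $z\equiv R$. Then $D_tu=1$, $u\le1$, $|Du|\le1/R$, and $Du$ does not depend on $t$.

On the part of $E_u$ where $Du\in A_j$ use the coefficients (2.8) for the pair $(p_j,q_j)$. If $j\ge1$, put
$b^{(j)}=-Du/|Du|^2$ there, so that ${\cal L}u=0$. All other drift terms are zero. Then
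$$
F\le3n^{\frac n{p_0}}\chi_{A_0}(Du)\,J^{\frac1{p_0}},\qquad
h_j\le3n^{\frac n{p_j}}\chi_{A_j}(Du)\,|Du|^{-1}J^{\frac1{p_j}}.
$$
By (2.3) and the definition of $\rho_j$, we get $\|h_j\|_{p_j,q_j}\le\eta_j$ and $\|F\|_{p_0,q_0}\le3/M(\eta/3)$.
\end{proof}

For critical pairs with $p_j\ge n+1$ the best constant is given by a minimization problem which contains no
derivatives.\medskip

{\bf Theorem 5.2}. {\it Let all the pairs $(p_j,q_j)$, $j=0,\dots,m$, be critical, with $p_j\ge n+1$. Then
$1/K(\eta)=\inf\|X_0\|_{p_0}$. The infimum is taken over finite non-negative Borel functions $\alpha,X_0,\dots,X_m$
on $\mathbb R^n$ such that $\|X_j\|_{p_j}\le\eta_j$ for $j\ge1$ and, a.e.,}
$$
1-R|\xi|+n\alpha\le X_0\,\alpha^{\frac n{p_0}}+|\xi|\sum_{j=1}^mX_j\,\alpha^{\frac n{p_j}}. \eqno(5.5)
$$
\begin{proof}
Let $\max u=1$ and $\|F\|_{p_0,q_0}<\infty$, and let $G_j$ be as in (5.3). On $\Gamma_+$ we have
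$0<{\cal L}_0u\le\sum_j\varpi_{p_j,q_j}G_j$. All $q_j$ are finite, so $\sigma>0$ there. Put
$Y=\sigma^{-1}(J\det a)^{1/n}J$ and multiply the inequality by $J/\sigma$. This gives
$$
D_tu\,J+nY\le\sum_{j=0}^m\Big(G_j^{q_j}J^{1-\frac{q_j}{p_j}}\Big)^{\frac1{q_j}}\,Y^{\frac n{p_j}}. \eqno(5.6)
$$
Since $\frac1{q_j}+\frac n{p_j}=1$, Young's inequality shows that $Y\le{\rm const}\cdot\sum_jG_j^{q_j}J^{1-q_j/p_j}$.
By Lemma 2.4, the image of $\chi_{\Gamma_+}Y\,dxdt$ under $Du$ has a locally summable density. Let $\alpha$ be its
even part. Let $X_0^{q_0}$ and $X_j^{q_j}$ be the even parts of $\widehat F^{q_0}$ and $\widehat h_j^{q_j}$. Then
$\|X_0\|_{p_0}\le\|F\|_{p_0,q_0}$ and $\|X_j\|_{p_j}\le\eta_j$.

Let $S=B\cup(-B)$, where $B$ is a ball in $\mathbb R^n$. Integrate (5.6) over the part of $\Gamma_+$ where $Du\in S$.
The set ${\cal D}$ contains all planes with $R|\xi|<w<1-\xi\cdot x^0$, and the integral of $\xi\cdot x^0$ over $S$
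vanishes. So by (2.5) the first term contributes at least $\int_S(1-R|\xi|)\,d\xi$. Apply H\"older's inequality to
each term on the right, and shrink $B$ to a Lebesgue point. This gives (5.5).

Conversely, let (5.5) hold. Take $u=u_1$ with $z\equiv R$, and on $E_u$ put
$$
\sigma=1,\qquad c=0,\qquad a=\alpha\cdot(-D^2u)^{-1},\qquad b^{(j)}=-X_j\,\alpha^{\frac n{p_j}}\,Du/|Du|,
$$
where $\alpha$ and $X_j$ are evaluated at $Du$. Then ${\cal L}_0u=1-R|Du|+n\alpha$ and
$\varpi_{p_j,q_j}=\alpha^{n/p_j}J^{-1/p_j}$. Hence $h_j\le X_j(Du)J^{1/p_j}$ and, by (5.5), $F\le X_0(Du)J^{1/p_0}$
a.e. By (2.3), $\|h_j\|_{p_j,q_j}\le\eta_j$ and $\|F\|_{p_0,q_0}\le\|X_0\|_{p_0}$, while $\max u\to1$.
\end{proof}

{\bf Remark 5.1}. If $(p_1,q_1)=(\infty,1)$, then the best choice in (5.5) is $X_1\equiv\eta_1$. So the exact effect
of such a term in the drift is to replace $R$ by $R+\eta_1$. For example, the sharp form of Krylov's estimate for
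this class of drifts is
$$
u\le\bigg(\frac{\big(R+\|b/\sigma\|_{\infty,1}\big)^n}{(n+1)^n\,\omega_n}\bigg)^{\frac1{n+1}}
\bigg\|\frac{({\cal L}u)_+}{(\sigma\det a)^{\frac1{n+1}}}\bigg\|_{n+1,(\Gamma)}.
$$

\end{document}
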